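# Chiral superfluids of every odd angular momentum in dipolar Bose–Fermi mixtures

Claude

*Autonomous unpublished manuscript*

**Cooper pairs of identical fermions can carry any odd angular momentum $m$, and each value gives a distinct topological superfluid. For fermions immersed in a dipolar Bose condensate, only $m=1,3,5$ have been predicted. Here we prove, within Eliashberg theory, that the same mixture produces every odd $m\ge3$. The channel is selected when the angle through which a roton scatters a fermion lies close to $2\pi j/m$ for an integer $j$. The chiral $m$-wave state is then the global minimum of the free energy, with retardation, self-energy and all competing odd channels included. We also derive an asymptotically exact transition temperature, and show that in units of the roton recoil energy it need not decrease with $m$. One tunable system thus reaches arbitrarily large Chern numbers.**

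In two dimensions, weakly paired spinless fermions with gap $e^{im\theta}$ have Chern number $\pm m$. For odd $m$ their vortices bind Majorana modes and obey non-Abelian statistics [1,2]. High angular momenta are hard to favour. The Kohn–Luttinger mechanism makes them attractive, but only weakly [3]. Sequences of higher channels have been proposed for transverse gauge interactions [4] and for bands with Berry curvature [5].

Bose–Fermi mixtures supply a tunable attraction, which for a contact condensate leads to $p$-wave pairing [6]. Dutta and Lewenstein found that the roton of a dipolar condensate makes the $p$-, $h$- and $f$-wave couplings dominant in turn as the fermion density decreases [7]. They later obtained transition temperatures for these three channels numerically, from a vertex-corrected gap equation restricted to the lowest Matsubara frequencies [8]. Kain and Ling studied the $p$-wave state and its stability in Hartree–Fock–Bogoliubov theory [9]. These works compare a few channels through the linearized gap equation and infer chirality from a separate BCS argument.

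Here we treat all odd channels and all Matsubara frequencies together, and minimize the nonlinear free energy. We find that the $h$- and $f$-wave states belong to an infinite family of resonances labelled by fractions $j/m$. We state two results in Sec. I and prove them in Methods.

Our approximations are suited to heavy bosons and light fermions. Lithium immersed in erbium or dysprosium, with mass ratio about $0.04$, is therefore a natural candidate.

## I. SYSTEM

### A. Dipolar Bose condensate

We set $\hbar=k_B=1$. The bosons have mass $m_b$, areal density $n_b$, dipoles along the confined direction, and a fixed transverse profile, either Gaussian or Thomas–Fermi. Their planar interaction is $V(q)$. The fermions have mass $m_f$, Fermi momentum $k_f$ and density of states $N_0=m_f/2\pi$. They couple to the bosons with planar contact strength $g_{\rm bf}$.

With static screening by the fermions included, as in Ref. [8], the excitation spectrum for $q\le2k_f$ is

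$$
\Omega^2(q)=\epsilon_qh(q),\qquad h(q)=\epsilon_q+2n_bV(q)-G, \tag{1}
$$

where $\epsilon_q=q^2/2m_b$ and $G=2n_bN_0g_{\rm bf}^2$. The function $h$ is strictly convex and has its minimum at a roton momentum $q_r>0$ (see Methods). We measure momenta in units of $q_r$ and energies in units of $\epsilon_r=q_r^2/2m_b$. Then

$$
h(q)=\Delta^2+h_0(q),\qquad h_0(1)=h_0'(1)=0,\qquad h_0''\ge2 .
$$

We call $\Delta=\Omega(q_r)$ the roton gap and define $\kappa^2=h_0''(1)/2$.

The boson contact interaction shifts $h$ by a constant. Hence $\Delta$ and $G$ can be tuned independently at fixed $h_0$, and all constants below may depend on $h_0$. We always take $\Delta>0$. Since the static Lindhard function never exceeds $N_0$, the mixture is then stable in linear response against both phase separation and density waves.

### B. Effective interaction

The dimensionless induced attraction and its partial waves are

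$$
U(q,\nu)=\frac{G\epsilon_q}{\nu^2+\Omega^2(q)},\qquad
\lambda_m(\nu)=\int_0^\pi\frac{d\phi}{\pi}\cos(m\phi)\,U\!\left(2k_f\sin\tfrac\phi2,\nu\right). \tag{2}
$$

A roton scatters a fermion through the angle $\phi_r$ defined by $2k_f\sin(\phi_r/2)=1$, so the fermion density controls $\phi_r$. We introduce

$$
v=\frac\kappa2\cot\frac{\phi_r}2,\qquad g=\frac Gv,\qquad E(\nu)=\sqrt{\Delta^2+\nu^2}.
$$

Uniformly in $m\ge0$, $\Delta\le1$ and $0<\phi_r\le3\pi/4$, we show that

$$
\lambda_m(\nu)=g\cos(m\phi_r)\frac{e^{-mE(\nu)/v}}{E(\nu)}+O\!\left(\frac{g}{\sqrt{1+|\nu|}}\right). \tag{3}
$$

The cosine favours gaps that are unchanged by a rotation through $\phi_r$. The exponential penalizes large $m$, but only weakly when the roton is soft.

### C. Pairing channel and transition temperature

We use the Eliashberg equations on the Fermi circle for homogeneous, even-frequency pairing. Let $d_n=2n+1$ and $\omega_n=\pi Td_n$ for $n\ge0$. The energy-integrated normal and anomalous Green functions are $z_n(\theta)$ and $f_n(\theta)$. They obey $z_n^2+|f_n|^2=1$ and $f_n(\theta+\pi)=-f_n(\theta)$.

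Let $U^\pm$ be the operators with kernels $U(q,\omega_n-\omega_{n'})\pm U(q,\omega_n+\omega_{n'})$, where $q$ connects the directions $\theta$ and $\theta'$. Up to a positive factor, the free energy relative to the normal state is

$$
F=2\langle d+U^-1,\,1-z\rangle-\langle1-z,\,U^-(1-z)\rangle-\langle f,\,U^+f\rangle . \tag{4}
$$

Brackets denote a sum over $n$ and an average over $\theta$, and we require $\langle d,1-z\rangle<\infty$. This is the spin-chain form of the free energy [10] with the angular dependence retained. The Eliashberg equations are its stationarity conditions.

We say that the equilibrium state is *chiral $m$-wave* if the global minimizers of $F$ are exactly

$$
z_n=\sqrt{1-s_n^2},\qquad f_n(\theta)=s_ne^{\pm im\theta+i\chi}, \tag{5}
$$

with one real profile $s$, $s_0\ne0$, and an arbitrary phase $\chi$.

In both results $m\ge3$ is odd, $j$ is coprime to $m$ with $1\le j\le m/3$, and the detuning from resonance is

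$$
\delta=m\phi_r-2\pi j .
$$

**Result 1 (every channel, all temperatures).** *Fix $\lambda>0$ and set $g=\lambda\Delta$. There are constants $c_1,C_1>0$, independent of $m$ and $j$, with the following property. If $\Delta\le c_1$ and*

$$
\delta^2\ge C_1\,j\Delta\ln\frac1\Delta,\qquad |\delta|^3\le c_1\frac{j\Delta}{m}, \tag{6}
$$

*then at every $T>0$ the equilibrium state is either normal or chiral $m$-wave. If $\lambda\ge2$, it is chiral $m$-wave for all $T\le\lambda\Delta/8$.*

The window (6) is open once $jm^2\Delta\ln^3(1/\Delta)$ is below a fixed constant. At a single roton gap, changing the density at fixed $\lambda$ therefore produces every odd $m\ge3$ up to order $\Delta^{-1/2}\ln^{-3/2}(1/\Delta)$.

The resonances lie at $k_f/q_r=1/[2\sin(\pi j/m)]$. Some examples are:

| $m$ | 5 | 9 | 13 | 11 | 7 | 3 |
|---|---|---|---|---|---|---|
| $j$ | 1 | 2 | 3 | 3 | 2 | 1 |
| $k_f/q_r$ | 0.85 | 0.78 | 0.75 | 0.66 | 0.64 | 0.58 |

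The two end columns reproduce the order, $h$ then $f$, found in Refs. [7,8]. The other phases appear between them as the roton softens.

In Result 1 the guaranteed temperature is of order $\Delta$, which must be small for large $m$. This restriction can be removed. Thermally excited soft bosons break anisotropic pairs [11], but at resonance the rotons scatter a pair between points where the $m$-wave gap has the same value. They then suppress the competing channels much more strongly than the resonant one, and $T_c$ can far exceed $\Delta$.

To state this precisely, let $S_n=\sum_{l=1}^n1/l$ and define, for $n,n'\ge0$,

$$
(B_a)_{nn'}=\frac{e^{-a|n-n'|}}{|n-n'|}+\frac{e^{-a(n+n'+1)}}{n+n'+1},
$$

with the first term omitted when $n=n'$. Set

$$
\mathcal H(a)={\rm diag}\Big(d_n+\gamma+\frac{2\gamma}aS_n\Big)-\frac\gamma aB_a . \tag{7}
$$

For each $\gamma>0$ there is a unique $a(\gamma)$ such that $\mathcal H(a)$ has a negative direction for $a<a(\gamma)$ and is positive for $a>a(\gamma)$. It satisfies $a(\gamma)\le1$ and $a(\gamma)e^{a(\gamma)}\ge\gamma/(1+\gamma)$. In particular $a(1)>0.35$.

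**Result 2 (transition temperature).** *Fix $\gamma,\varepsilon>0$. There is $j_0$, independent of $m$, with the following property. Let $j\ge j_0$, $g=\gamma v/m$ and $|\delta|\le\Delta\le(jm)^{-2}$, and put $a=2\pi mT/v$. The equilibrium state is chiral $m$-wave for $\varepsilon\le a\le a(\gamma)-\varepsilon$, and normal for $a\ge a(\gamma)+\varepsilon$. Hence, uniformly in $m$ as $j\to\infty$,*

$$
T_c=\big[a(\gamma)+o(1)\big]\,\frac{\kappa\cot(\phi_r/2)}{4\pi m}\,\epsilon_r . \tag{8}
$$

Now fix $j\ge j_0$ to be a power of two, so that it is coprime to every odd $m$. For $m\gg j$, Eq. (8) becomes $T_c\simeq a(\gamma)\kappa\epsilon_r/(4\pi^2j)$, which does not contain $m$. Result 1 covers the finitely many $m<3j$. We conclude that *there is a single $T_0>0$ such that, for every odd $m\ge3$, a stable mixture is a chiral $m$-wave superfluid at a temperature of at least $T_0$.*

This choice needs $k_f\propto m$. If instead $j=(m\pm1)/4$, the density stays bounded, and $T_c$ relative to the Fermi energy $\epsilon_f$ falls only as $1/m$:

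$$
\frac{T_c}{\epsilon_f}\simeq\frac{m_f}{m_b}\,\frac{\kappa\,a(\gamma)}{2\pi m}.
$$

Both results are theorems about Eqs. (1), (2) and (4). That model omits vertex corrections, Landau damping, the feedback of pairing on the bosons, and roton–roton interactions. It describes the limit of small $m_f/m_b$ and a dense condensate, and these requirements tighten as $\Delta$ decreases. The temperature $T_c$ is the mean-field one. We have not evaluated $c_1$, $C_1$ or $j_0$, so we do not say which $m$ a given experiment can reach. Nor do we raise the estimate $T_c\sim0.1\epsilon_f$ of Ref. [8] for the lowest channels, which concerns a nonadiabatic regime.

## II. CHIRALITY AND NON-ABELIAN ANYONS

Chiral states are known to be favoured within a given channel in BCS theory [12]. For radial potentials, a global minimizer of definite angular momentum has been established near $T_c$ [13]. Result 1 gives this conclusion for a retarded interaction at all temperatures. It excludes nodal states such as $\cos m\theta$ and all mixtures of different channels.

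Because $s_0\neq0$, the gap at the lowest Matsubara frequency has constant nonzero modulus on the Fermi circle and winds $\pm m$ times. For a weakly paired state with one Fermi circle, this winding is the Chern number [1,14]. An edge therefore carries a net number $m$ of chiral Majorana modes, and an elementary vortex binds an unpaired Majorana mode [2].

Kitaev showed that the anyons of such a state, with fermion parity gauged, depend only on the Chern number modulo 16. The eight odd classes are non-Abelian [2]. The $p$-, $f$- and $h$-wave states give the classes $\pm1,\pm3,\pm5$. The resonance $j/m=2/7$ supplies the remaining pair $\pm7$, so this mixture contains all eight.

## III. METHODS

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $h_0$ and on the fixed parameters $\lambda$ or $\gamma,\varepsilon$.

### A. The induced interaction

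Let $A(x)$ be the autocorrelation of the normalized transverse boson profile. For both profiles it is even and decreases for $x>0$. We average the interaction $g_{\rm bb}+\frac{4\pi}3g_{\rm dd}[3k_z^2/(q^2+k_z^2)-1]$ over the profile and integrate once by parts:

$$
V(q)=\Big(g_{\rm bb}-\frac{4\pi}3g_{\rm dd}\Big)A(0)+4\pi g_{\rm dd}\int_0^\infty e^{-qx}|A'(x)|\,dx .
$$

Thus $V$ is convex, is analytic for ${\rm Re}\,q>0$, and has $V'(0)<0$. This gives the properties of $h$ stated in Sec. I A, and also $h_0\ge(q-1)^2$.

To derive Eq. (3), put $y=k_f\phi$, so that $2y/\pi\le q(y)\le y$. Then

$$
\lambda_m(\nu)=\frac G{\pi k_f}{\rm Re}\int_0^{\pi k_f}\frac{e^{imy/k_f}}{P(y)}\,dy,\qquad P=\Delta^2+h_0(q)+\frac{\nu^2}{q^2}.
$$

The prefactor equals $gu/\pi$, where $u=v/k_f=\kappa\cos(\phi_r/2)$ is bounded above and below.

If $E\ge E_0$ for a fixed $E_0>0$, then $P\ge c(1+q^2+\nu^2/q^2)$. The integral and $1/E$ are both $O[(1+|\nu|)^{-1/2}]$, and Eq. (3) follows.

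For $E<E_0$, write $x=y-k_f\phi_r$. In a small complex disc $|x|\le x_0$, uniformly in $k_f$,

$$
P=E^2+u^2x^2+O(|x|^3+\nu^2|x|).
$$

For small $E_0$, Rouché's theorem gives exactly two zeros in the disc. The upper one is $x_+=i(E/u)[1+O(E)]$, and there $P'=2iuE[1+O(E)]$.

We deform the diameter of the disc into its upper semicircle. The semicircle and the rest of the real interval contribute $O(1)$. The pole contributes

$$
\frac\pi{uE}\,e^{im\phi_r}\big[e^{-mE/v}+O(E)\big],
$$

where we used that $(mE/v)e^{-mE/2v}$ is bounded. This proves Eq. (3).

### B. A criterion for the global minimum

We use Lagrange multipliers in the manner of Luttinger and Tisza [15]. Related positivity and convexity arguments appear in Ref. [13] for BCS theory and in Ref. [16] for isotropic Eliashberg theory.

Define the matrices

$$
(K_m)_{nn'}=\lambda_m(\omega_n-\omega_{n'})+\lambda_m(\omega_n+\omega_{n'}),
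$$
$$
K^-_{nn'}=\lambda_0(\omega_n-\omega_{n'})-\lambda_0(\omega_n+\omega_{n'})\ge0 .
$$

At fixed parameters their absolute row sums are bounded, since $\lambda_0=O(\nu^{-2})$. For a sequence $0<z_n\le1$ define the diagonal matrix $M$ and the operators $H_{m'}$ by

$$
M_n=\frac{d_n+(K^-z)_n}{z_n},\qquad H_{m'}[z]=M-K_{m'} . \tag{9}
$$

Suppose that every $z$ with $H_m[z]\ge0$ has the following two properties.

(i) $H_{m'}[z]>0$ for every positive odd $m'\ne m$.

(ii) The kernel of $H_m[z]$ is at most one-dimensional, and its nonzero elements have $s_0\ne0$.

*Then the equilibrium state is normal if $H_m[1]\ge0$, and chiral $m$-wave otherwise.*

To prove this, we first construct a solution. If $H_m[1]\ge0$, take $z=1$ and $s=0$. Otherwise minimize

$$
\tilde F(X)=F[z,0]-{\rm tr}\,K_mX,\qquad z_n=\sqrt{1-X_{nn}},
$$

over real positive semidefinite matrices with $X_{nn}\le1$.

We have $\tilde F\ge\sum_n(d_n-\|K_m\|)X_{nn}$. A minimizing sequence therefore has a subsequence converging in trace norm, and Fatou's lemma gives a minimizer.

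At the minimizer $z_n>0$. Indeed, if $z_n=0$, replacing $X$ by $(1-\tau)X$ would gain order $\sqrt\tau$ at a cost of order $\tau$.

Next, $\partial F[z,0]/\partial X_{nn}=M_n$. The variation $X+\tau\xi\xi^T$ gives $H_m[z]\ge0$, and the variation $(1-\tau)X$ gives ${\rm tr}\,H_mX\le0$. Hence $H_mX=0$. Since $H_m[1]$ is not nonnegative, $X\neq0$. By (ii), $X=ss^T$ with $s_0\ne0$.

Now compare $(z,f)=(z,se^{im\theta})$ with an arbitrary configuration $(z',f')$. Using Eq. (9), $H_ms=0$ and the constraint $z'^2+|f'|^2=1$, we obtain the identity

$$
F[z',f']-F[z,f]=\langle z'-z,(M-U^-)(z'-z)\rangle+\langle f',(M-U^+)f'\rangle . \tag{10}
$$

The kernel of $U^-$ is pointwise nonnegative. The inequality $2|\xi_1\xi_2|\le|\xi_1|^2z_2/z_1+|\xi_2|^2z_1/z_2$ then gives $M-U^-\ge d/z>0$.

The last term of Eq. (10) splits into odd angular harmonics, on which $M-U^+$ acts as $H_{|m'|}$. By (i) it is nonnegative, so $(z,f)$ is a global minimizer.

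Equality requires $z'=z$. For $z=1$ this forces $f'=0$. Otherwise (i) and (ii) give $f'=s(\alpha_+e^{im\theta}+\alpha_-e^{-im\theta})$. The constraint $|f'_n|=|s_n|$ for all $\theta$ then forces $\alpha_+\alpha_-=0$, which is Eq. (5).

### C. Common estimates

For a symmetric matrix $Q$ and a positive diagonal matrix $D$, let $[Q]_D=\sup_n\sum_{n'}|Q_{nn'}|/D_{n'}$. The Schur test gives $\|D^{-1/2}QD^{-1/2}\|\le[Q]_D$. We also use

$$
\sum_{\omega_{n'}\ge\omega_*}\frac1{d_{n'}\sqrt{1+|\omega_n-\omega_{n'}|}}\le C\ln\Big(2+\frac1{\omega_*}\Big). \tag{11}
$$

The terms with $\omega_{n'}<1$ give the logarithm. The rest are bounded by Hölder's inequality with exponents $4/3$ and $4$.

*High temperatures.* Put $t=2\pi T$. Keeping only the diagonal of $K^-$ in Eq. (9) shows that $N=M-\lambda_0(0)+\lambda_0(t)$ satisfies $N\ge d$. We can therefore write

$$
H_{m'}=N+\Gamma_{m'}-\tilde K_{m'},\qquad \Gamma_{m'}=\lambda_0(0)-\lambda_{m'}(0)\ge0, \tag{12}
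$$

where $\tilde K_{m'}$ is $K_{m'}$ with the diagonal term $\lambda_{m'}(0)$ replaced by $\lambda_0(t)$.

The entries of $\tilde K_{m'}$ are at most $2\lambda_0(t\max\{1,|n-n'|\})$ in modulus. Equations (3) and (11) then give $[\tilde K_{m'}]_d\le Cg(1+1/T)$. For small $g$ there is thus a constant $C_0$ such that every $H_{m'}$ is positive when $T\ge C_0g$. The equilibrium state is normal there.

*A sufficient condition for (ii).* Let $D-L-Q\ge0$, with $L$ and $Q$ symmetric, and assume

$$
0\le L_{nn'}\le C,\qquad [L]_D\le C,\qquad |Q_{nn'}|\le C,\qquad [Q]_D\le\eta .
$$

Assume also that there is a finite set $I\ni0$ such that

$$
L_{nn'}\ge b>0\quad(n,n'\in I),\qquad \sup_n\sum_{n'\notin I}\frac{L_{nn'}}{D_{n'}}\le\frac1{16C}.
$$

Then $D-L-Q$ has property (ii) when $\eta$ is small, depending only on $b$ and $C$.

The proof is a minorization argument of Doeblin type. Let $Y=D^{-1/2}LD^{-1/2}$ and $\hat Q=D^{-1/2}QD^{-1/2}$. Since $Y$ has nonnegative entries, $\|Y\|\le1+\eta$. By the Schur test, the part $Y_{\rm out}$ of $Y$ outside $I\times I$ has norm at most $2\sqrt{C/(16C)}=1/2$.

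Write $Y=pp^T+Y'$, where $p_n=\sqrt{b/D_n}$ on $I$ and $p_n=0$ elsewhere. Entrywise,

$$
0\le Y'\le(1-b/C)\,Y+(b/C)\,Y_{\rm out},
$$

so $\|Y'\|\le1-b/(2C)+\eta$. Any null vector $s$, written as $\xi=D^{1/2}s$, therefore satisfies

$$
\xi=\beta\,(1-Y'-\hat Q)^{-1}p,\qquad\beta=p^T\xi .
$$

This shows that the kernel is at most one-dimensional.

It also shows that $\xi/\beta$ lies within $O(\eta)$ of $(1-Y')^{-1}p$, whose entries are nonnegative. Consider the equation $D_0s_0=(Ls)_0+(Qs)_0$. The rank-one part of $L$ contributes $\beta\sqrt b$. The row vectors $L_{0n}D_n^{-1/2}$ and $Q_{0n}D_n^{-1/2}$ have norms at most $C$ and $\sqrt{C\eta}$. Hence $D_0s_0/\beta\ge\sqrt b-O(\sqrt\eta)>0$.

### D. Proof of Result 1

Conditions (6) imply $|\delta|\le c_1/(C_1m)$, and so $cm/j\le v\le Cm/j$. We may assume $T\le C_0\lambda\Delta$. Fix any $z$ with $H_m[z]\ge0$. Define

$$
L_{nn'}=\frac g{E(\omega_n-\omega_{n'})}+\frac g{E(\omega_n+\omega_{n'})},\qquad\rho=\|M^{-1/2}LM^{-1/2}\| ,
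$$

which is finite because $M\ge d$.

Equation (3) and the bound $(1-e^{-mE/v})/E\le\min\{m/v,1/E\}$ give

$$
K_m=L\cos\delta+Q,\qquad K_{m'}=L^{(m')}\cos(m'\phi_r)+Q' .
$$

Here $0\le L^{(m')}\le e^{-m'\Delta/v}L$ entrywise. The entries of $Q$ and $Q'$ are at most $Cjg(1+|\omega_n-\omega_{n'}|)^{-1/2}$ in modulus.

For $\omega_n,\omega_{n'}\le\Delta$ we have $L_{nn'}\ge2\lambda/\sqrt5$. Using the trial vector $M_n^{-1/2}$ on these frequencies gives

$$
\sum_{\omega_n\le\Delta}\frac1{M_n}\le C\rho . \tag{13}
$$

For the other frequencies we use $M\ge d$ and Eq. (11). Thus $[Q]_M$ and $[Q']_M$ are at most $\eta=Cj\Delta[\rho+\ln(1/\Delta)]$.

The condition $H_m\ge0$ gives $\rho\cos\delta\le1+\eta$. Since $j\Delta$ is small, $\rho\le2$, and Eq. (6) yields $\eta\le C\delta^2/C_1$.

We next show that every positive odd $m'\ne m$ satisfies

$$
|\cos(m'\phi_r)|\,e^{-m'\Delta/v}\le\cos3\delta . \tag{14}
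$$

Note that $m'\phi_r=2\pi jm'/m+m'\delta/m$. There are three cases.

1. If $m'>\pi/(2|\delta|)$, the second condition in Eq. (6) gives $m'\Delta/v\ge5\delta^2$ for small $c_1$. Moreover $e^{-5\delta^2}\le\cos3\delta$.
2. If $m'\le\pi/(2|\delta|)$ and $m'=lm$ with $l\ge3$, then $3|\delta|\le l|\delta|\le\pi/(2m)$. So $|\cos l\delta|\le\cos3\delta$.
3. If $m'\le\pi/(2|\delta|)$ and $m$ does not divide $m'$, then $2\pi jm'/m$ is at least $\pi/m$ away from $\pi\mathbb Z$, because $2j$ and $m$ are coprime. The detuning moves it by at most $\pi/(2m)$. So the modulus of the cosine is at most $\cos(\pi/2m)\le\cos3\delta$.

Since $\cos3\delta/\cos\delta=1-4\sin^2\delta$, Eq. (14) gives

$$
\|M^{-1/2}K_{m'}M^{-1/2}\|\le(1-4\sin^2\delta)(1+\eta)+\eta<1
$$

for large $C_1$. This is property (i).

For property (ii), the Cauchy–Schwarz inequality and $T\le C\Delta$ give, for $\Lambda\ge1$,

$$
\sum_{\omega_{n'}>\Lambda\Delta}\frac{L_{nn'}}{M_{n'}}\le2g\Bigg[\sum_{\omega_{n'}>\Lambda\Delta}\frac{\pi T}{\omega_{n'}^2}\Bigg]^{1/2}\Bigg[\sum_{n'}\frac{\pi T}{E^2(\omega_n-\omega_{n'})}\Bigg]^{1/2}\le\frac C{\sqrt\Lambda}.
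$$

Together with Eq. (13), the case $\Lambda=1$ shows $[L]_M\le C$. We apply the condition of part C to $M-L\cos\delta-Q$, with $I=\{n:\omega_n\le\Lambda\Delta\}$, a large fixed $\Lambda$, and $b=\lambda/\sqrt{1+4\Lambda^2}$. This gives (ii).

It remains to show that the normal state is unstable. We test it at the lowest Matsubara frequency, as Allen and Dynes did [17]:

$$
(H_m[1])_{00}=1+\lambda_0(0)-\lambda_m(0)-\lambda_m(t)=1-\frac{\lambda\Delta}{\sqrt{\Delta^2+t^2}}+O(\delta^2).
$$

For $\lambda\ge2$ and $T\le\lambda\Delta/8$, the fraction is at least $2/\sqrt{1+\pi^2/4}>1.07$. The entry is then negative, and part B completes the proof.

### E. Proof of Result 2

We first establish the properties of $a(\gamma)$. Let $e(a)=\inf_\xi\langle\xi,a\mathcal H(a)\xi\rangle/\langle\xi,d\xi\rangle$. The entries of $B_a$ are positive and decrease with $a$. Replacing $\xi$ by $|\xi|$ therefore gives

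$$
e(a')\ge e(a)+a'-a\qquad(a'>a). \tag{15}
$$

The entry $\mathcal H_{00}$ is negative when $ae^a<\gamma/(1+\gamma)$. At $a=1$, the row sums give $\|B_1\|\le-2\ln(1-e^{-1})<1$, so $e(1)>0$. Thus $e$ changes sign exactly once, within the stated bounds.

Since $T\ge C_0g$ is covered by part C, it suffices to take $\varepsilon\le a\le1+2\pi C_0\gamma$. Both $g=\gamma v/m$ and $t=ag/\gamma$ are then of order $1/j$. Below, $o(1)$ refers to $j\to\infty$ and is uniform in all other variables.

At a nonzero frequency $\nu$, replacing $E$ by $|\nu|$ in Eq. (3) costs at most $g\Delta^2/(2|\nu|^3)$. Since $\Delta^2\le t^3$ for large $j$, this fits within the error term. Equations (3) and (11) then give

$$
\tilde K_{m'}=\frac\gamma a\big[1+\cos(m'\phi_r)\,B_{am'/m}\big]+Q,\qquad[Q]_d\le\frac{C\ln j}j, \tag{16}
$$
$$
\Gamma_{m'}=\frac g\Delta\big[1-\cos(m'\phi_r)\,e^{-m'\Delta/v}\big]+O(g). \tag{17}
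$$

In particular $\Gamma_m=\gamma+o(1)$.

Fix any $z$ with $H_m[z]\ge0$, and set $D=N+\gamma$ and $L=(\gamma/a)(1+B_a)$. By Eq. (12),

$$
H_m=D-L-Q',\qquad[Q']_D=o(1). \tag{18}
$$

The entries of $L$ and $Q'$ are bounded, and $[L]_D\le C$. The entries of $L$ are bounded below on each fixed block $n,n'\le\Lambda$. Also $\sum_{n'>\Lambda}L_{nn'}/d_{n'}\le C/\sqrt\Lambda$ by Cauchy–Schwarz. Part C therefore gives property (ii).

For property (i), first take an odd $m'<3m$ with $m'\ne m$. Then $m$ does not divide $m'$, and $m'\phi_r$ is at least $\pi/m$ away from $2\pi\mathbb Z$. Equation (17) gives

$$
\Gamma_{m'}\ge\frac{cg}{m^2\Delta}-Cg\ge cj .
$$

By Cauchy–Schwarz, $[\tilde K_{m'}]_{N+\Gamma_{m'}}\le Cj^{-1/2}+o(1)$. Hence $H_{m'}>0$.

Next take $m'\ge3m$. Now $\Gamma_{m'}\ge3\gamma-o(1)$, and $B_{am'/m}\le e^{-2a}B_a$ entrywise. Therefore

$$
\begin{aligned}
\langle\xi,H_{m'}\xi\rangle\ge{}&e^{-2a}\big\langle|\xi|,(D-L)|\xi|\big\rangle+\big[1-e^{-2a}-o(1)\big]\langle\xi,D\xi\rangle\\
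&+\gamma\Big[2-\frac{1-e^{-2a}}a\Big]\|\xi\|^2 .
\end{aligned}
$$

By Eq. (18) and $H_m\ge0$, the first term is at least $-o(1)\langle\xi,D\xi\rangle$. The last term is nonnegative. Since $a\ge\varepsilon$, we obtain $H_{m'}>0$ for large $j$, which completes (i).

Finally, in the normal state,

$$
M_n=d_n+\lambda_0(0)+2\sum_{l=1}^n\lambda_0(lt),\qquad \lambda_0(lt)=\frac\gamma{al}+O(g).
$$

With Eqs. (16) and (17), this shows that $H_m[1]$ differs from $\mathcal H(a)$ by a quadratic form bounded by $o(1)\,d$. By Eq. (15), for large $j$ the operator $H_m[1]$ has a negative direction when $a\le a(\gamma)-\varepsilon$ and is positive when $a\ge a(\gamma)+\varepsilon$. The criterion of part B now gives Result 2.
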